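# Recentering Scheffé's Confidence Ball at the James–Stein Estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study confidence sets for a mean in dimension $p\ge3$ when the variance is estimated with $\nu$ degrees of freedom. The usual set is Scheffé's ball. Moving its center to the positive-part James–Stein estimator leaves its volume unchanged, and numerical work has long suggested that this raises coverage. I prove that it does at the 95% level, with the standard shrinkage constant $(p-2)/(\nu+2)$, for every $p\ge3$, every $\nu\ge1$, every mean, and every spherically symmetric error distribution. The conclusion extends to higher levels $1-\alpha$ when $p\ge 3\log(1/\alpha)+6$, and a dimension of this order is necessary.

## 1 Introduction

A researcher who estimates several coefficients often reports a joint confidence region for them. Typical cases are the treatment effects in an experiment and the slopes in a regression. The error variance is rarely known, so the standard report is Scheffé's $F$ ellipsoid, which is a ball in canonical coordinates. In three or more dimensions, its center has larger risk than the James–Stein estimator. Does the ball cover the truth more often if it is centered at that estimator instead?

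For known variance, Hwang and Casella (1982, 1984) proved that recentering helps, with shrinkage constants smaller than the James–Stein constant. For estimated variance, the survey of Casella and Hwang (2012) reports numerical evidence and few theoretical results. The difficulty is that one cannot simply condition on the variance estimate. When that estimate is large, the estimator shrinks too much, and conditional coverage can fall.

My main result (Theorem 1) settles the question at the conventional level. The 95% ball centered at the positive-part James–Stein estimator, with its standard constant, has strictly higher coverage than Scheffé's ball. This holds for all $p\ge3$ and $\nu\ge1$ and does not require normality.

The argument borrows an idea from contract theory. Wu (2024) compares an arbitrary reward rule with a cutoff rule, which pays when the error is small. The difference between the two rules changes sign once. Its expected value can therefore be signed by a likelihood-ratio comparison, which needs to hold on only part of the error distribution.

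Scheffé's ball is a cutoff rule in the studentized error, and the effect of recentering changes sign once, at the cutoff. I construct a benchmark error density under which recentering never lowers coverage. The true density exceeds the benchmark wherever recentering helps. It lies below the benchmark wherever recentering hurts, except on a region whose contribution can be bounded.

I also treat higher confidence levels. Theorem 2 covers level $1-\alpha$ when $p$ is at least of order $\log(1/\alpha)$, including the 99% level for all $p\ge9$. Proposition 2 shows that this order cannot be improved. I do not treat levels below 95%, or the 99% level for $p\le8$.

### 1.1 Related Literature

Stein (1962) proposed recentering. For known variance, Brown (1966) and Joshi (1967) proved that the usual ball is inadmissible when $p\ge3$. Hwang and Casella (1982, 1984) gave explicit dominating balls. I follow their 1982 paper in differentiating coverage with respect to the norm of the mean. Hwang and Chen (1986) and Robert and Casella (1990) extended these results to other spherically symmetric laws. Brown and Hwang (1989) showed that, with known variance, no estimator improves on the usual one at all radii simultaneously. Proposition 2 is a quantitative statement in that spirit.

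The closest work on estimated variance is Hwang and Ullah (1994), which studies the same ball through asymptotic formulas and numerical integration. Casella and Hwang (1987) and Abeysekera and Kabaila (2017) give further numerical results. Leeb and Kabaila (2017) prove that the usual set is admissible for $p\le2$. I know of no published proof that the James–Stein constant gives dominance when the variance is estimated.

The sign-change principle behind Wu's argument goes back to Karlin and Rubin (1956). Conditioning on the length of the full error vector is familiar from robust point estimation (Cellier, Fourdrinier, and Robert, 1989).

## 2 The Model

The researcher observes $X\in\mathbb R^p$ and a residual vector $W\in\mathbb R^\nu$, where $p\ge3$ and $\nu\ge1$. The vector $(X-\theta,W)$ is spherically symmetric in $\mathbb R^{p+\nu}$ and has no atom at the origin. The leading example is the normal linear model in canonical form.

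Let $Z=|W|^2$ and $k^2=(p/\nu)F_{p,\nu,\alpha}$, where $F_{p,\nu,\alpha}$ is the upper $\alpha$ quantile of the $F$ distribution. Scheffé's ball is
$$C_0=\{\theta':|X-\theta'|^2\le k^2Z\}.$$
Its coverage is exactly $1-\alpha$. The recentered ball is
$$C_1=\{\theta':|\delta-\theta'|^2\le k^2Z\},\qquad \delta=\Big(1-\frac{aZ}{|X|^2}\Big)_+X,\qquad a=\frac{p-2}{\nu+2}.$$

**Definition 1.** $C_1$ *dominates* $C_0$ if $\Pr(\theta\in C_1)>1-\alpha$ for every $\theta$ and every error distribution of the above form.

## 3 Preliminary Analysis

Throughout, $\alpha\le0.05$ and $q$ is the upper $\alpha$ quantile of $\chi^2_p$. Put
$$n=p-2,\qquad \phi=\frac a{k^2},\qquad u=\sqrt\phi,\qquad w=\frac{k^2}{1+k^2}.$$
Then
$$\nu+2=\frac{n(1-w)}{\phi w}.\tag{1}$$
The next lemma contains all that I use about $F$ quantiles. Proofs are in the appendix.

**Lemma 1.**

1. $\phi\le n/q<n/p$.
2. $1-w\le\phi q/n$.
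3. If $p\le6$, then $a\le(n/q)\log(1+k^2)$.

Let $\varrho^2=|X-\theta|^2+Z$, and let $\xi$ be the cosine of the angle between $X-\theta$ and $\theta$. Measure lengths in units of the radius of the ball:
$$r=\frac{|X-\theta|}{k\sqrt Z},\qquad T=\frac{|\theta|}{k\sqrt Z},\qquad y=1+\frac{1-r^2}{\phi},\qquad s=1-w(1-r^2).$$
Scheffé's ball covers $\theta$ exactly when $y\ge1$. Moreover,
$$T=\lambda\sqrt s,\qquad \lambda=\frac{|\theta|}{\varrho\sqrt w}.$$
The quantity $\lambda$ is the precision of the observation relative to the size of the mean. I condition on $\varrho$, which fixes $\lambda$.

The variables $\varrho$, $y$, and $\xi$ are independent. The density of $\xi$ is $c_p(1-\xi^2)^{(p-3)/2}$ on $(-1,1)$. The density of $y$ is proportional to
$$f(y)=r^n s^{-(p+\nu)/2},\qquad y<1+1/\phi .$$

For $y>0$, define
$$v=\frac T2(y-1)+\frac{1+y-\phi y^2}{2T},\qquad \zeta=v-T(y-1),\qquad \psi=-\frac v{yr}.$$
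Direct computation gives
$$y^2r^2(1-\psi^2)=1-\zeta^2,\qquad T\,\frac{\partial\psi}{\partial T}=\frac\zeta{yr}.\tag{2}$$

**Lemma 2.** For $y>0$, the conditional probability that $C_1$ covers $\theta$ is
$$\Pi(y,T)=\begin{cases}1,&T\le1,\\ \Pr(\xi\ge\psi),&T>1.\end{cases}$$
For $y<1$, it is nonincreasing in $T$. If $y>1$ and $\Pi<1$, then $\psi<0$,
$$y<\bar y:=\frac2u,\qquad\text{and}\qquad T<\bar T:=\frac{1+yr}{y-1}=r+\frac\phi{1-r}.$$

Thus recentering helps when $y<1$ and can hurt only when $1<y<\bar y$. The latter range corresponds to $1-u<r<1$. For a nonnegative weight $g$, write
$$\Delta_g(\lambda)=\int_0^1 g\,\Pi\,dy-\int_1^{\bar y}g\,(1-\Pi)\,dy,\qquad \Pi=\Pi(y,\lambda\sqrt s).$$
The conditional gain in coverage is at least a positive multiple of $\Delta_f(\lambda)$.

## 4 Dominance of the Recentered Ball

**Theorem 1.** *Let $\alpha=0.05$. For every $p\ge3$ and $\nu\ge1$, $C_1$ dominates $C_0$.*

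It suffices to show that $\Delta_f(\lambda)>0$ for every $\lambda$. I first sign $\Delta_g$ for a benchmark weight and then compare $f$ with that benchmark.

### 4.1 A Benchmark Density

Define
$$f_0(y)=(yr)^n\,b(s),\qquad b(s)=\frac{(3s-1)_+}{2\sqrt s}.$$
It agrees with $f$ at the cutoff, since $f_0(1)=f(1)=1$.

**Lemma 3.** $\Delta_{f_0}(\lambda)\ge0$ for every $\lambda$.

To see the idea, consider a small increase in precision. By (2), the resulting loss of coverage at $y$ is proportional to $(yr)^{-n}\zeta(1-\zeta^2)^{(p-3)/2}$. The factor $(yr)^n$ in $f_0$ leaves an odd function of $\zeta$. The factor $b(s)$ ensures that positive values of $\zeta$ receive more weight than negative ones. Hence $\Delta_{f_0}$ is nonincreasing in $\lambda$, and it tends to zero.

### 4.2 Surplus and Deficit

Write $x=1-y$. Define the *surplus* and the *deficit* by
$$S(\lambda)=\int_0^1 r^n\big(e^{-nx/2}-y^n\big)\,\Pi\,dy,\qquad D(\lambda)=\int_1^{\bar y}(f-f_0)_+(1-\Pi)\,dy .$$

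**Proposition 1.** $\Delta_f(\lambda)\ge S(\lambda)-D(\lambda)$, and $S(\lambda)>0$.

If $f\le f_0$ on $(1,\bar y)$, the deficit vanishes and dominance follows at once. The densities need not be ordered anywhere beyond $\bar y$.

The ordering can fail on $(1,\bar y)$ for two reasons. In low dimensions, the density rises quickly inside the cutoff. When $p$ is much larger than $\nu$, a large variance estimate can cause overshrinking. Both failures occur well inside the cutoff, where a miss requires the error to point toward the origin. They also affect coverage only when $\lambda$ is moderate, and then the surplus is substantial.

To bound the deficit uniformly in $\nu$, I hold $(n,\phi,y)$ fixed and let $w$ vary through (1). Convexity reduces the problem to two extreme values of $w$. What remains is a finite number of evaluations of elementary functions, which are listed in the appendix.

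## 5 Extensions

### 5.1 Higher Confidence Levels

**Theorem 2.** *Let $\alpha\le0.05$ and suppose that $q\le3.15(p-2)$. Then $C_1$ dominates $C_0$ for every $\nu\ge1$.*

Laurent and Massart (2000) show that $q\le p+2\sqrt{pt}+2t$, where $t=\log(1/\alpha)$. Hence $q\le 2p+3t$, and the condition holds whenever $p\ge3\log(1/\alpha)+6$. Together with the standard $\chi^2$ table, this covers the 95% level for all $p\ge6$ and the 99% level for all $p\ge9$.

### 5.2 The Necessity of a Dimension Condition

**Proposition 2.** There is an absolute constant $M$ with the following property. If $\log(1/\alpha)\ge Mp$, then for all sufficiently large $\nu$, the coverage of $C_1$ in the normal model falls below $1-\alpha$ at some $\theta$.

Thus, as $\alpha\to0$, the dimension needed for dominance at all $\nu$ has exact order $\log(1/\alpha)$.

## Appendix A. Omitted Proofs of the Lemmas in Sections 3–4 and Proposition 1

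I first record a bound on $\chi^2$ tails. By Stirling's inequality, the density of $\log(\chi_p^2/p)$ at $t$ is at most $\sqrt{p/4\pi}\,e^{-p(e^t-1-t)/2}$. The median of $\chi^2_p$ exceeds $p-2/3$ (Chen and Rubin, 1986). Hence, for $t\ge0$ and a standard normal variable $\mathcal N$,
$$\Pr(\chi_p^2>pe^t)\ge\Pr\big(\mathcal N>t\sqrt{p/2}\big)-\sqrt{\frac p{4\pi}}\,\log\frac p{p-2/3}.\tag{3}$$
The subtracted term decreases in $p$. In particular, $\Pr(\chi^2_p>p)>0.3$ for $p\ge3$, so $q>p$.

**Proof of Lemma 1.** Let $H(t)=\Pr(\chi^2_p>qe^t)$. I claim that $H(t)+H(-t)\ge2\alpha$ for $t\ge0$. If $qe^{-t}\ge p$, this holds because the density of $\log\chi^2_p$ decreases to the right of $\log p$. Otherwise $H(-t)>0.3$.

Let $V=\log(\chi^2_\nu/(\nu+2))$. The ratio of its density at $-t$ to its density at $t$ is $e^{(\nu+2)\sinh t-\nu t}\ge1$. Since $H$ is decreasing,
$$\mathbb E\,H(V)\ge\tfrac12\,\mathbb E\big[H(|V|)+H(-|V|)\big]\ge\alpha.$$
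Thus $(\nu+2)k^2\ge q$, which is part 1.

The variable $\log(1+|X-\theta|^2/Z)$ has density proportional to $(1-e^{-t})^{n/2}e^{-\nu t/2}$. Its likelihood ratio to $\chi_p^2/\nu$ is decreasing. Its likelihood ratio to $\chi^2_p/(\nu+n/2)$ is increasing. Therefore
$$\frac q{\nu+n/2}\le\log(1+k^2)\le\frac q\nu .$$
The left inequality gives part 3. Since $\log(1+k^2)=-\log(1-w)\ge w/(1-w/2)$, the right inequality gives $\nu w\le q(1-w/2)$. As $q\ge4$, we get $(\nu+2)w\le q$. By (1), this is part 2. ∎

**Proof of Lemma 2.** In units of the radius, let $N=|X|^2=T^2+r^2+2Tr\xi$. If $N\le\phi$, then $\delta=0$, and $C_1$ covers $\theta$ exactly when $T\le1$. If $N>\phi$, expansion gives
$$|\delta-\theta|^2-1=\frac\phi N\big[T^2-1-y(N-\phi)\big].$$
So for $y>0$, coverage is certain when $T\le1$. When $T>1$, it is equivalent to $N\ge\phi+(T^2-1)/y$, that is, to $\xi\ge\psi$. For $y<1$ we have $\zeta>0$, so $\psi$ increases in $T$ by (2).

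Let $y>1$ and $T>1$. Then $2Tv=(T^2-1)(y-1)+y(2-\phi y)>0$, because $\phi y<1+\phi<2$. Hence $\psi<0$, and $\Pi<1$ means $v<yr$. This is a quadratic inequality in $T$ with roots $(yr\pm1)/(y-1)$, so $T<\bar T$.

Finally, $\bar T>1$ means $yr>y-2$. Since $y^2r^2-(y-2)^2=(y-1)(4-\phi y^2)$ and $\bar y>2$, this forces $y<\bar y$. ∎

**Proof of Lemma 3.** For fixed $y$, the map $\lambda\mapsto\Pi(y,\lambda\sqrt s)$ is locally absolutely continuous, apart from a possible downward jump at $T=1$. By (2) and Fubini's theorem, for $0<\lambda_1<\lambda_2$,
$$\Delta_{f_0}(\lambda_1)-\Delta_{f_0}(\lambda_2)\ge c_p\int_{\lambda_1}^{\lambda_2}I(\lambda)\frac{d\lambda}\lambda,$$
where
$$I(\lambda)=\int_J b(s)\,\zeta\,(1-\zeta^2)^{(p-3)/2}\,\mathbf 1_{|\zeta|<1}\,dy$$
and $J=\{0<y<1+1/\phi:\ s>1/3,\ \lambda^2s>1\}$. The integrand is bounded. Since $s$ decreases in $y$, the set $J$ is empty or is an interval with left endpoint $0$.

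Substituting $T=\lambda\sqrt s$ in $\zeta$ and differentiating gives
$$\frac{d\zeta}{dy}=-\frac{b(s)\Lambda(y)}{2\lambda},\qquad \Lambda(y)=\lambda^2-\frac{1-\phi y}s+\frac{\phi y(2-2w+w\phi)}{s(3s-1)}.$$
On $J$, the function $\Lambda$ is positive because $\lambda^2s>1$. It is also increasing: its second term has derivative $\phi(1-w+w\phi)/s^2>0$, and its third term is increasing.

Thus $\zeta$ decreases along $J$, starting from $(T^2+1)/2T\ge1$. In the variable $\zeta$, the integral $I(\lambda)$ is that of an odd function against the increasing weight $2\lambda/\Lambda$. Whenever $-t\in(-1,0)$ lies in the range of integration, so does $t$. Pairing these points gives $I(\lambda)\ge0$.

As $\lambda\to\infty$, $\Pi\to\mathbf 1_{y>1}$ almost everywhere, so $\Delta_{f_0}(\lambda)\to0$. The case $\lambda=0$ is immediate. ∎

**Proof of Proposition 1.** For $0<y<1$, we have $s=1+w\phi x\ge1$. Also $b(s)\le s$, since $3s\le2s^{3/2}+1$. By (1) and Lemma 1,
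$$w\phi(p+\nu+2)=w\phi p+n(1-w)\le n.$$
Hence
$$f-f_0\ge r^ns\big(s^{-(p+\nu+2)/2}-y^n\big)\ge r^n\big(e^{-nx/2}-y^n\big)>0.$$
Now use $\Delta_f=\Delta_{f_0}+\Delta_{f-f_0}$, where $\Delta_g$ is extended linearly in $g$, and apply Lemma 3. The surplus is positive because $\Pi>0$ near $y=1$. ∎

## Appendix B. Bounds on the Surplus and the Deficit

**Lemma 4.** Let $x_1\in(0,1)$ and $y_1=1-x_1$. If $\lambda^2(1+\phi x_1)\le1+y_1(2-\phi y_1)/x_1$, then
$$S(\lambda)\ge\frac12\int_0^{x_1}\big(e^{-nx/2}-(1-x)^n\big)\,dx .$$

*Proof.* For $0<x\le x_1$, the hypothesis gives $(T^2-1)x\le y(2-\phi y)$. Thus $\psi\le0$ and $\Pi\ge1/2$. Also $r\ge1$. ∎

From now on $1<y<\bar y$. Put
$$\eta=y/\bar y,\qquad \sigma^2=4\eta^2(1-\eta^2),\qquad \kappa=\frac{c_p}{p-1}\le\frac1{\sqrt{2\pi(n+1)}}.$$
For $p=3,4,5$, the constant $\kappa$ equals $1/4$, $2/(3\pi)$, and $3/16$. When $T>1$, inserting the factor $\xi/|\psi|$ in the tail integral gives
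$$1-\Pi\le\kappa\,(1-\psi^2)_+^{(n+1)/2}/|\psi|.\tag{4}$$

**Lemma 5.** If $\eta^2\ge1/2$ and $T>1$, then
$$1-\psi^2\le Q:=\frac{(r^2-(1-u)^2)((1+u)^2-r^2)}{4r^2}\le\phi,\qquad (yr)^n(1-\Pi)\le\frac{\kappa\,\sigma^{n+1}}{y(1-u\eta)}.$$

*Proof.* Here $\phi y^2=4\eta^2\ge2$, so $\zeta\le0$ for $T\ge1$. By (2), $|\psi|$ is at least its value at $T=1$, which is $(1-u\eta)/r$. At that value,
$$1-\psi^2=Q=\frac{\sigma^2}{(yr)^2}=\phi-\frac{(1-\phi-r^2)^2}{4r^2}.$$
Apply (4). ∎

I now fix $(n,\phi)$ and treat $w\in[0,1]$ as a free parameter, with $\nu$ given by (1). Put $z=1-r^2$, so that $s=1-wz$, and put $L=-\log s$. Then $f=r^ne^h$, where
$$h=\frac n2\Big(1+\frac{1-w}{\phi w}\Big)L=\frac n2\Big[\Big(1-\frac1\phi\Big)L+(y-1)\frac L{1-e^{-L}}\Big].$$
For fixed $y$, this is convex in $L$. At $w=0$ it is defined by continuity and equals $n(y-1)/2$. At $w=1$ it gives $f=1$.

When $s>1/3$, let $\omega(y,w)=f/f_0=e^h/(y^nb(s))$. Since $\log b$ is concave in $L$, the function $\log\omega$ is convex in $L$. Moreover,
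$$\omega(y,0)=\big(e^{(y-1)/2}/y\big)^n\le1\qquad\text{for }1\le y\le3.5.\tag{5}$$

The next lemma uses the following constants.

| | $A$ | $\bar\beta$ | $K$ | $u_*$ | $\gamma$ | $y_0$ | $\eta_1$ |
|---|---|---|---|---|---|---|---|
| $n=1$ | 7.815 | 0.25 | 3.27 | 0.32 | 0.63 | 5.59 | 0.6 |
| $n=2$ | 4.744 | 0.31 | 2.38 | 0.40 | 0.28 | 4.355 | 0.75 |
| $n=3$ | 3.691 | 0.35 | 2.06 | 0.45 | 0.16 | 3.84 | 0.82 |
| $n\ge4$ | 3.15 | 0.37 | 1.88 | 0.48 | 0.10 | 3.5 | 0.875 |

Under the hypotheses of either theorem, $q\le An$. By Lemma 1, the true $w$ is therefore at least $w_1:=(1-A\phi)_+$. Put $\tau=(\eta-\eta_1)_+/(1-\eta_1)$.

**Lemma 6.**

1. At $(y,w)=(\bar y,w_1)$, we have $s\ge1-\bar\beta$ and $\log\omega\le n\gamma$.
2. Suppose that $\bar y\ge y_0$, and that $s>1/3$ and $\log\omega\le n\gamma$ at $(\bar y,w)$. Then $\log\omega(y,w)\le n\gamma\tau$ for all $y\in[1,\bar y]$.

*Proof.* For part 1, first let $u\le A^{-1/2}$. At $y=\bar y$ we have $z=2u-u^2$ and
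$$\beta:=1-s=(2u-u^2)(1-Au^2).$$
This polynomial is concave on $[0,1]$, and its maximum there is less than $\bar\beta$. Write $\ell(t)=-\log(1-t)/t$. Then
$$\frac1n\log\omega=\log\frac u2+\frac A2z\,\ell(\beta)+\beta\Big[\frac{n-1}{2n}\ell(\beta)+\frac3{2n}\ell\Big(\frac{3\beta}2\Big)\Big].$$
Both $\ell(t)$ and $(\ell(t)-1)/t$ are increasing, and $z\le z_0:=2A^{-1/2}-A^{-1}$. The tabulated $K$ exceeds
$$\frac A2z_0\frac{\ell(\bar\beta)-1}{\bar\beta}+\frac{n-1}{2n}\ell(\bar\beta)+\frac3{2n}\ell\Big(\frac{3\bar\beta}2\Big).$$
This expression decreases in $n$, so the last row needs to be checked only at $n=4$. Hence
$$\frac1n\log\omega\le\Phi(u):=\log\frac u2+(2u-u^2)\Big[\frac A2+K(1-Au^2)\Big].$$
The function $\Phi$ is concave. In each row, $\Phi'(u_*)>0>\Phi'(u_*+0.01)$. The values of $\Phi(u_*)+0.01\,\Phi'(u_*)$ are less than $0.625$, $0.279$, $0.1595$, and $0.0995$, respectively. Thus $\Phi\le\gamma$.

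If $u>A^{-1/2}$, then $w_1=0$ and $2<\bar y<2\sqrt A$. The expression in (5) increases for $y\ge2$, so the bound at $u=A^{-1/2}$ applies.

For part 2, note that $\log(y^n\omega)$ is convex in $y$ and vanishes at $y=1$. Therefore
$$\frac1n\log\omega\le\frac{\eta\bar y-1}{\bar y-1}(\gamma+\log\bar y)-\log(\eta\bar y).$$
For fixed $\eta$, the right side is nonincreasing in $\bar y\ge y_0$, because $\gamma+\log\bar y\le\bar y-1$. It is negative at $(\eta,\bar y)=(\eta_1,y_0)$ in each row. It is also convex in $\eta$, zero at $y=1$, and equal to $\gamma$ at $\eta=1$. The claim follows. ∎

**Lemma 7.** Let $w'\le w$, suppose that $s>1/3$ at $(y,w')$, and put $\Omega=\max\{1,\omega(y,w')\}$. Then, at $(y,w)$,
$$f-f_0\le(\Omega-1)(yr)^n+E(y),$$
where
$$E(y)=\begin{cases}\big(1-(yr)^nb(r^2)\big)_+,&r^2\ge1/3,\\[2pt] \max\Big\{1,\big(3r^2\cdot3^{(1-3r^2)/(2\phi)}\big)^{n/2}\Big\},&r^2<1/3.\end{cases}$$
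If $r^2\le0.4$, then $E(y)(1-\Pi)\le\kappa\,\phi^{(n+1)/2}/\sqrt{1-\phi}$.

*Proof.* Let $\bar w=\min\{1,2/(3z)\}$. I claim that $e^h-\Omega y^nb(s)$ is convex in $w$ on $[w',\bar w]$. Since $h_{LL}\ge0$,
$$(e^h)_{ww}\ge e^h\frac{z^2}{s^2}\big(h_L+h_L^2\big),\qquad -b_{ww}=\frac{3z^2}8\big(s^{-3/2}+s^{-5/2}\big)\ge\frac{3z^2}{4s^2}.$$
If $h_L\ge0$, convexity is immediate. If $h_L<0$, then $h$ is no larger than at $w'$, so $e^h\le\Omega y^n$. Since $h_L+h_L^2\ge-1/4$, convexity again follows.

Thus $f-\Omega f_0$ is convex on $[w',\bar w]$. It is nonpositive at $w'$ and at most $E(y)$ at $\bar w$. On $[\bar w,1]$, convexity of $h$ in $L$ bounds $f$ by its endpoint values, and these are at most $E(y)$ when $\bar w<1$. Since $f_0\le(yr)^n$, the first claim follows.

If $r^2\le0.4$, then $\phi y^2=(\phi+z)^2/\phi\ge4z>2$, so Lemma 5 applies. By (4), it suffices to prove that $E^{2/n}Q\le\phi$. This is clear when $E\le1$.

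Otherwise $r^2<1/3$, and $E^{2/n}Q$ equals
$$\tfrac34\cdot3^{(1-3r^2)/(2\phi)}\big(r^2-(1-u)^2\big)\big((1+u)^2-r^2\big).$$
This function is log-concave in $r^2$. Its logarithmic derivative at $r^2=1/3$ is
$$-\frac{3\log3}{2\phi}+\frac{2\phi+4/3}{4\phi/3-(2/3-\phi)^2}.$$
This is positive, because $(3\log3)/2<1.65$ and the quadratic $3.65\phi^2-\frac{46}{15}\phi+\frac{11}{15}$ has no real root. So the function is at most its value at $r^2=1/3$, which is at most $\phi$ by Lemma 5. ∎

## Appendix C. Omitted Proofs of the Main Results

By Proposition 1, it suffices to show that $S(\lambda)>D(\lambda)$ whenever $D(\lambda)>0$.

**Proof of Theorem 2.** The hypothesis forces $p\ge6$, so the last row of the table applies.

**Step 1: Three inequalities for $\phi$.** Put
$$\bar\lambda=\max\Big\{2.04,\ \frac1{1-u},\ 1+4.31\phi\Big\},\qquad R=\frac{0.266\,n\,\phi^{(n+1)/2}}{\sqrt{(n+1)(1-\phi)}}.$$
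I claim that:

- (a) $y(yr)^{n-1}\ge10$ at $r^2=0.4$, where $y=1+0.6/\phi$;
- (b) $R\le0.034$;
- (c) the hypothesis of Lemma 4 holds with $x_1=0.8/n$ for all $\lambda\le\bar\lambda$.

Each claim becomes easier as $\phi$ decreases. For $p\le15$, Lemma 1 and the 5% points of $\chi^2_p$ give the following upper bounds.

| $p$ | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\phi$ | .318 | .356 | .387 | .414 | .437 | .458 | .476 | .492 | .507 | .521 |
| $R$ | .033 | .031 | .028 | .026 | .023 | .021 | .019 | .017 | .016 | .014 |
| $\bar\lambda$ | 2.38 | 2.54 | 2.67 | 2.81 | 2.96 | 3.10 | 3.23 | 3.35 | 3.48 | 3.60 |

In every column, the left side of (a) exceeds $17$, and $\bar\lambda^2\le1.57n$. Since $\phi\le0.53$ and $x_1\le0.2$, claim (c) follows from $1.57n(1+0.424/n)\le1+1.575n$.

Let $p\ge16$. With $t=1.8/\sqrt p$, the right side of (3) exceeds $0.053$. Hence $q\ge pe^{1.8/\sqrt p}$, and
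$$\log(1/\phi)\ge\frac{1.8}{\sqrt p}+\frac2{p-1}.$$
The left side of (a) is then at least $1.6(1+0.68/\sqrt p)^{p-3}>12$. Also
$$R\le0.266\,\frac{n}{\sqrt{n+1}}\sqrt{1+\frac{\sqrt p}{1.8}}\;e^{-1-0.9(p-1)/\sqrt p}.$$
The right side decreases in $p$ and is below $0.022$ at $p=16$. This proves (b).

For (c), the inequality $(1-e^{-t})^{-1}\le1/t+1/2+t/12$ with $t=0.9/\sqrt p+1/p$ gives
$$\frac1{1-u}\le1.112\sqrt p-0.44\le1.115\sqrt n.$$
We also have $1+4.31\phi\le1.115\sqrt n$, using $\phi<0.64$ for $n\le22$ and $\phi<1$ otherwise. Thus $\bar\lambda^2\le1/x_1-x_1/(1+x_1)$. This implies the hypothesis of Lemma 4 for any $\phi\le1$.

**Step 2: The deficit.** The function $\log\big((yr)^nb(r^2)\big)$ is concave in $y$. It is zero at $y=1$ and, by (a), nonnegative at $r^2=0.4$. Hence $E(y)=0$ when $r^2\ge0.4$.

The remaining values of $y$ form an interval of length at most $2/u-1-0.6/u^2\le2/3$. By Lemma 7, the term $E$ contributes at most $R/n\le0.034/n$ to $D$.

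For $y\le3.5$, apply Lemma 7 with $w'=0$. Then $\Omega=1$ by (5). For $y>3.5$, apply it with $w'=w_1$. Then $u<4/7$, and Lemma 6 gives $\Omega\le e^{0.1n\tau}$.

For $\eta\ge7/8$, we have $\sigma^2\le8\eta^2(1-\eta)=\eta^2(1-\tau)$. By Lemma 5, the term $(\Omega-1)(yr)^n$ contributes at most
$$\frac{7\kappa}{24}\int_0^1\big(e^{0.1n\tau}-1\big)(1-\tau)^{(n+1)/2}d\tau\le\frac{7\kappa}{24}\,(0.1n)\int_0^1\tau(1-\tau)^{0.4n+0.5}d\tau\le\frac{0.183\,\kappa}{n+10}.$$
Since $\sqrt n/(n+10)\le1/(2\sqrt{10})$, this is less than $0.012/n$. Thus $D<0.046/n$.

**Step 3: The surplus.** Suppose that $D(\lambda)>0$. Then $\Pi<1$ at some $y$ with $r^2<0.4$ or $y>3.5$. Since $s\ge r^2$, Lemma 2 gives
$$\lambda<\frac{\bar T}r=1+\frac\phi{r(1-r)}=1+\frac{1+1/r}{y-1}.$$
If $1-u<r<\sqrt{0.4}$, the concavity of $r(1-r)$ bounds this by $\max\{1/(1-u),\,1+4.31\phi\}$. If $r^2\ge0.4$ and $y>3.5$, it is less than $2.04$. Hence $\lambda\le\bar\lambda$, and (c) gives
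$$S\ge\frac12\int_0^{0.8/n}\big(e^{-nx/2}-e^{-nx}\big)dx=\frac{(1-e^{-0.4})^2}{2n}>\frac{0.054}n>D.\qquad\blacksquare$$

**Proof of Theorem 1.** Theorem 2 covers $p\ge6$. Let $p=3,4,5$. By Lemma 1, $u\le u_0$, where $u_0=0.3578,\ 0.4592,\ 0.5206$, respectively. In particular, $\bar y\ge y_0$.

**Step 1: A bound on $\omega$.** Put $m=1+k^2$. The inequality $\log m\le m/4-1+\log4$ gives $(m-1)m^{-2}\log m<0.2621$. By part 3 of Lemma 1,
$$2wu=\frac{2k\sqrt a}{m}\le1.024\,u_0\le\beta_0,\qquad\text{where }\beta_0=0.37,\ 0.48,\ 0.54.$$
Hence $s\ge1-\beta_0\eta$. The true $w$ therefore lies between $w_1$ and $w_2:=\min\{1,\beta_0/(2u-u^2)\}$.

At $w_2$, equation (1) gives either $\nu+2=0$ or
$$\nu+2=n\Big(\frac2{\beta_0u}-\frac1{u^2}-\frac1{\beta_0}\Big)\le\frac{n(1-\beta_0)}{\beta_0^2}.$$
In both cases,
$$\log\omega(\bar y,w_2)\le\Big(\frac{n-1}2+\frac{n(1-\beta_0)}{2\beta_0^2}\Big)\log\frac1{1-\beta_0}+\log\frac1{1-1.5\beta_0}-n\log y_0 .$$
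The right side is less than $0.25$ in all three cases, so it is less than $n\gamma$. Convexity in $L$ and Lemma 6 now give $\log\omega(y,w)\le n\gamma\tau$. Therefore
$$(f-f_0)_+\le(e^{n\gamma}-1)\,\tau\,(yr)^n.\tag{6}$$

**Step 2: The deficit.** For $p=4,5$, Lemma 5 applies wherever $\tau>0$.

For $p=3$ and $0.6\le\eta\le1/\sqrt2$, its second bound holds with an extra factor $1.1$. To see this, put $U=y(1-u\eta)\ge2.6$. Here $\sigma^2\ge0.92$, so (2) gives
$$v^2\ge y^2r^2-1=U^2+\sigma^2-1\ge U^2-0.08.$$
By (2) and (4), $yr(1-\Pi)\le\kappa/v\le1.1\,\kappa\sigma^2/U$.

The function
$$G(\eta)=\frac{2^{n+1}\eta^n(1+\eta)^{(n+1)/2}}{1-u_0\eta}$$
is convex, and $\sigma^{n+1}/(\eta(1-u\eta))\le(1-\eta)^{(n+1)/2}G(\eta)$. Bound $G$ by its chord on $[\eta_1,1]$ and integrate (6). This gives
$$D\le\kappa(e^{n\gamma}-1)\,\frac{4(1-\eta_1)^{(n+3)/2}}{(n+3)(n+5)}\cdot\frac{(n+3)G(\eta_1)+4G(1)}{n+7},$$
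with the extra factor $1.1$ when $p=3$. The resulting bounds for $p=3,4,5$ are $0.057$, $0.016$, and $0.005$.

A point $y=\eta\bar y$ contributes to $D$ only if $\eta>\eta_1$ and
$$\lambda<\frac{\bar T}{\sqrt{1-\beta_0\eta}},\qquad \bar T=\frac{u+2\eta r}{2\eta-u},\qquad r^2=1+u^2-2u\eta.\tag{7}$$
The quantity $\bar T$ decreases in $\eta$. It increases in $u$, because its derivative has the sign of $r+1+u\eta-2\eta^2$, which is nonnegative since $r\ge1-u$.

**Step 3: The cases $p=4,5$.** At $(\eta,u)=(\eta_1,u_0)$, we have $\bar T<1.483$ and $\bar T<1.412$, respectively. By (7), $D>0$ implies $\lambda<2.09$. Since $\phi<0.272$, Lemma 4 applies with $x_1=0.32$. It gives $S>0.022$ for $p=4$ and $S>0.028$ for $p=5$. In both cases $S>D$.

**Step 4: The case $p=3$.** At $u=u_0$, we have $\bar T<1.616$ for $\eta=0.6$ and $\bar T<1.249$ for $\eta=0.8$. By (7), points with $\eta\le0.8$ contribute only if $\lambda<1.93$. Points with $\eta\ge0.8$ contribute only if $\lambda<1.58$.

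For $p=3$, the cosine $\xi$ is uniform, so $\Pi\ge(1-\psi)/2$ whenever $T>1$ and $\psi\ge-1$. The last condition holds for $y<1$, because $v\le y/T$.

Suppose that $T\le T_*$ for $0<x\le x_1$, where $T_*>1$. Use the monotonicity of $\Pi$ in $T$, together with $\phi\le0.128$, $r\ge1$, and $e^{-x/2}-y\ge x/2+x^2/10$. This gives
$$S\ge\frac1{4T_*}\int_0^{x_1}\Big(\frac x2+\frac{x^2}{10}\Big)\Big(2T_*+1.87-\frac{(T_*^2-1)x}{1-x}\Big)dx,\tag{8}$$
provided that the last factor is nonnegative on $[0,x_1]$. Recall that $T^2\le\lambda^2(1+0.128x)$.

If $\lambda<1.58$, take $(T_*,x_1)=(1.66,0.7)$. Then (8) gives $S>0.066>0.057\ge D$.

If $1.58\le\lambda<1.93$, take $(T_*,x_1)=(2.06,0.6)$. Then (8) gives $S>0.041$. Only points with $\eta\le0.8$ contribute to the deficit, so
$$D\le1.1\cdot\frac14\,(e^{0.63}-1)\,\frac{\int_{0.6}^{0.8}\tau\,d\eta}{0.6\,(1-0.6u_0)}<0.026.$$

If $\lambda\ge1.93$, then $D=0$. ∎

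**Proof of Proposition 2.** Take unit variance and $|\theta|=\sqrt q+\sqrt n/4$. Let $B$ be the open ball of radius $\sqrt n/8$ centered at $(7\sqrt n/8)\,\theta/|\theta|$. Every point of $B$ has norm less than $\sqrt n$ and lies within $\sqrt q-\sqrt n/2$ of $\theta$.

As $\nu\to\infty$, we have $aZ\to n$ and $k^2Z\to q$ in probability. So for $X\in B$, with probability tending to one, $\delta=0$ and $\theta\notin C_1$. Since $n\ge p/3$, the ball $B$ contains a cube of side $1/(4\sqrt3)$. Thus, for an absolute constant $c>0$,
$$\liminf_{\nu\to\infty}\Pr(\theta\notin C_1)\ge\Pr(X\in B)\ge c^{\,p}\,e^{-q/2+\sqrt{qp/12}}.$$
The Chernoff bound gives $\alpha\le(q/p)^{p/2}e^{(p-q)/2}$. The lower bound therefore exceeds $\alpha$ once $q/p$ exceeds an absolute constant. Finally, $q\ge2\log(1/\alpha)$, because $\chi^2_p$ stochastically dominates $\chi^2_2$. ∎
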